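\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Fix}{\mathrm{Fix}_{\mathcal{B}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}
\title{On the finiteness problem for block-transitive\\ 4-designs and 5-designs of given index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{\underline{ABSTRACT}}
\end{center}

Block-transitive $t$-designs of a fixed index $\lambda$ can be infinite in number when $t\leq3$, and Cameron and Praeger (1993) conjectured that there are no non-trivial ones when $t\geq6$. For the intermediate values of $t$, the known results need a very small index together with a further hypothesis. We prove that a non-trivial block-transitive $5$-$(v,k,\lambda)$ design satisfies $v\leq(2\lambda)^c$ for an absolute constant $c$. Hence there are only finitely many such designs for each $\lambda$. The same holds for $4$-designs of odd index. The proofs count the blocks fixed by a subgroup, compare the result with the order of its centraliser or normaliser, and finish with congruences on the parameters.

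\section{Introduction}

A $t$-$(v,k,\lambda)$ \emph{design} $\mathcal{D}=(\mathcal{P},\mathcal{B})$ consists of a set $\mathcal{P}$ of $v$ \emph{points} and a set $\mathcal{B}$ of $k$-subsets of $\mathcal{P}$, the \emph{blocks}, such that any $t$ points belong to precisely $\lambda$ blocks. The number $\lambda$ is the \emph{index}, and designs of index one are \emph{Steiner designs}. We call $\mathcal{D}$ \emph{non-trivial} if $t<k<v$ and some $k$-subset is not a block. An \emph{automorphism group} of $\mathcal{D}$ is a group of permutations of $\mathcal{P}$ that leaves $\mathcal{B}$ invariant. If such a group is transitive on $\mathcal{B}$, then both the group and the design are called \emph{block-transitive}.

Block-transitivity becomes much more restrictive as $t$ grows. Cameron and Praeger \cite{CP} showed that it forces $t\leq7$ in a non-trivial design, and they conjectured that $t\leq5$. For $t\leq3$, on the other hand, infinitely many examples occur already with $\lambda=1$, such as the spherical designs $3$-$(q^n+1,q+1,1)$. For $t=4$ and $t=5$ examples exist, the Witt designs among them, and their classification is open. The first question to decide is whether that classification is a finite problem once the index is given.

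Earlier work has concentrated on $\lambda\leq2$. Huber \cite{Huber4,Huber5} determined the flag-transitive Steiner $4$-designs and $5$-designs. In \cite{HuberAff} he excluded block-transitive groups of affine type for Steiner $5$-designs, and also for Steiner $4$-designs unless the group is one-dimensional. Hu, Huang and Shen \cite{HHS} recently studied block-transitive $5$-$(v,k,2)$ designs under the hypothesis $k\mid v$. For Steiner $6$-designs, Huber \cite{Huber6} reduced the Cameron--Praeger conjecture to one family of groups. Wang, Huang and Liu \cite{WHL} eliminated that family by counting the blocks fixed by an involution and bounding this number by the order of the centraliser. To our knowledge, these and the other published results do not answer the finiteness question for any $\lambda\geq2$.

We extend the count of \cite{WHL} to larger indices and to subgroups of larger order. This settles the question for $t=5$, and for $t=4$ when the index is odd.

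\begin{theorem}\label{th5}
There is an absolute constant $c$ such that every non-trivial block-transitive $5$-$(v,k,\lambda)$ design has $v\leq(2\lambda)^c$. In particular, for each $\lambda$ there are only finitely many such designs.
\end{theorem}

\begin{theorem}\label{th4}
There is an absolute constant $c$ with the following property. Let $G$ be block-transitive on a non-trivial $4$-$(v,k,\lambda)$ design with $v>(2\lambda)^c$. Then $\lambda$ is even, and either
\begin{enumerate}[{\rm(1)}]
\item the socle of $G$ is $\PSL(2,q)$, $\Sz(q)$ or $\Ree(q)$; or
\item $v=(k^2-3k+6)/2$ is prime, $G\leq\AGL(1,v)$ and $\lambda\in\{2,4\}$.
\end{enumerate}
In particular, for each odd $\lambda$ there are only finitely many non-trivial block-transitive $4$-$(v,k,\lambda)$ designs.
\end{theorem}

For odd $\lambda$ a polynomial bound is the best one can expect in Theorem \ref{th4}: Alltop \cite{Alltop} constructed block-transitive $4$-designs on $2^n+1$ points of index $(2^{n-1}-3)(2^{n-2}-1)$ for all $n\geq4$. We do not compute $c$, and we do not decide whether cases (1) and (2) contain infinite families of fixed even index. Both theorems depend on the classification of the finite $2$-transitive groups.

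\section{Preliminaries}

Throughout, $t\in\{4,5\}$, the design $\mathcal{D}=(\mathcal{P},\mathcal{B})$ is a non-trivial $t$-$(v,k,\lambda)$ design with $b$ blocks, $G$ is a block-transitive automorphism group, and $B$ is a block. We write $x^{(t)}=x(x-1)\cdots(x-t+1)$, and $\Fix(A)$ for the set of blocks fixed by a subgroup or element $A$. The letter $q=p^e$ denotes a power of a prime $p$.

The inequality in the first lemma is Fisher's inequality for the design derived at $t-2$ points.

\begin{lemma}{\rm\cite{BJL}}\label{lemPar}
We have $b=\lambda v^{(t)}/k^{(t)}$. The number $\lambda(v-t+1)/(k-t+1)$ is an integer and is at least $k-t+2$.
\end{lemma}

By \cite{CP}, the group $G$ is $2$-homogeneous on $\mathcal{P}$. It does not contain the alternating group, since some $k$-subset is not a block. The classification of $2$-homogeneous groups therefore gives the following list.

\begin{lemma}{\rm\cite{Kantor72,Kantor85}}\label{lemList}
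Apart from finitely many groups, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $v=q$ and $G\leq\AGaL(1,q)$.
\item $\mathcal{P}=\GF(q)^n$ with $n\geq2$, $G\leq\AGaL(n,q)$ is $2$-transitive, and the stabiliser of $0$ contains $\SL(n,q)$, $\Sp(n,q)$, or $G_2(q)$ with $n=6$.
\item $G$ has socle $\PSL(n,q)$ with $n\geq3$, acting on the points of $\mathrm{PG}(n-1,q)$.
\item $G=\Sp(2n,2)$, acting on the quadratic forms of one type that polarise to the symplectic form.
\item $G$ has socle $\PSU(3,q)$ or $\Ree(q)$, and $v=q^3+1$.
\item $G$ has socle $\Sz(q)$, and $v=q^2+1$.
\item $G$ has socle $\PSL(2,q)$, and $v=q+1$.
\end{enumerate}
\end{lemma}

In cases (e)--(g) we denote the socle by $X$, so that $|G:X|\leq6e$. We need some standard facts about these groups.

\begin{lemma}{\rm\cite[II.8]{Huppert}}\label{lemL2}
Let $X=\PSL(2,q)$ with $q\geq4$.
\begin{enumerate}[{\rm(1)}]
\item Each $p$-subgroup and each cyclic subgroup lies in an abelian subgroup $C$ of order $q$ or $(q\pm1)/\gcd(2,q-1)$. The group $C$ fixes at most two points and is semiregular on the others.
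\item The involutions form one class, of size at least $q(q-1)/2$.
\item Each subgroup is cyclic, dihedral, a $p$-group extended by a cyclic group and fixing a point, $A_4$, $S_4$, $A_5$, $\PSL(2,q_0)$ or $\PGL(2,q_0)$. For a prime $r\neq p$, the $r$-subgroups are cyclic or dihedral.
\end{enumerate}
\end{lemma}

\begin{lemma}{\rm\cite{Suzuki}}\label{lemSz}
Let $X=\Sz(q)$, $q=2^e\geq8$. Then $|X|=q^2(q^2+1)(q-1)$, and $X$ has one class of $(q^2+1)(q-1)$ involutions. A point stabiliser has a normal Sylow $2$-subgroup, which contains a four-group and is regular on the other $q^2$ points. A subgroup of $X$ containing a four-group fixes a point or is isomorphic to some $\Sz(q_0)$.
\end{lemma}

\begin{lemma}{\rm\cite{Luneburg,Taylor,Ward}}\label{lemUn}
In case {\rm(e)}, $G$ preserves a $2$-$(q^3+1,q+1,1)$ design on $\mathcal{P}$, whose blocks we call lines.
\begin{enumerate}[{\rm(1)}]
\item If $X=\PSU(3,q)$, then for each line $L$ the homologies in $X$ with axis $L$ form a group of order at least $(q+1)/3$. This group is semiregular on $\mathcal{P}\setminus L$, and each of its orbits is contained in a line.
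\item If $X=\Ree(q)$ with $q\geq27$, then $|X|=q^3(q^3+1)(q-1)$ and $|G:X|$ is odd. A Sylow $2$-subgroup $P$ has order $8$ and $|N_X(P)|=168$. There is a line which is a union of $P$-orbits of length $4$.
\end{enumerate}
\end{lemma}

\begin{lemma}{\rm\cite{ST}}\label{lemST}
If $f\in\mathbb{Q}[x]$ has at least two simple zeros, then $f(x)=y^m$ has only finitely many solutions in integers with $m\geq3$ and $|y|>1$.
\end{lemma}

We now turn to the counting arguments. The next lemma is well known. It follows by counting incident pairs, since all blocks contain equally many members of $\mathcal{S}$.

\begin{lemma}\label{lemOrb}
If $\mathcal{S}$ is a $G$-invariant family of $t$-subsets, then each block contains exactly $\lambda|\mathcal{S}|/b$ members of $\mathcal{S}$. In particular $b$ divides $\lambda|T^G|$ for each $t$-subset $T$.
\end{lemma}

Part (1) of the following lemma is the usual fixed point formula. Part (3) is the count of \cite{WHL}, carried over from index one to odd index, and part (4) is a companion bound in the opposite direction.

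\begin{lemma}\label{lemFix}
Let $A\leq G$.
\begin{enumerate}[{\rm(1)}]
\item If $G_B$ contains exactly $\nu$ conjugates of $A$, then $|\Fix(A)|=\nu|N_G(A)|/|G_B|$.
\item Suppose that $A$ stabilises a $t$-subset $T$. Then the union of the blocks through $T$ is $A$-invariant, and $|A:A\cap G_{B'}|\leq\lambda$ for each such block $B'$. If $A$ is a $2$-group and $\lambda$ is odd, then $A$ fixes a block through $T$.
\item If $t=4$, $\lambda$ is odd, and $\omega\in G$ is an involution with $s$ cycles of length two, then
\[
|\Fix(\omega)|\geq\binom{s}{2}\Big/\binom{\lfloor k/2\rfloor}{2}.
\]
\item Suppose that $A\leq G_B$, that $|A|\geq t$, and that $A$ fixes $f<k$ points and is semiregular on the others. Then for each $C\leq C_G(A)$,
\[
|C:C\cap G_B|\leq|\Fix(A)|\leq\frac{\lambda(v-f)}{k-f}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), count the pairs formed by a conjugate of $A$ and a block fixed by it. This gives $|G:N_G(A)|\,|\Fix(A)|=b\nu$. Part (2) holds because $A$ permutes the $\lambda$ blocks through $T$.

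For (3), the union of two cycles of length two is an $\omega$-invariant $4$-subset, so by (2) it lies in a fixed block. A fixed block contains at most $\binom{\lfloor k/2\rfloor}{2}$ such unions.

For (4), the $C$-orbit of $B$ consists of blocks fixed by $A$, which gives the first inequality. A fixed block through a moved point $x$ contains the orbit $x^A$, which has at least $t$ points. So each of the $v-f$ moved points lies in at most $\lambda$ fixed blocks, while each fixed block contains at least $k-f$ moved points.
\end{proof}

\section{The proofs of Theorems \ref{th5} and \ref{th4}}

Put $\Lambda=\lambda\log_2v$, and note that $\Lambda\geq2$. We write $x\prec x'$, or $x'\succ x$, if $x\leq\Lambda^{c_1}x'$ for some absolute constant $c_1$. We write $x\asymp x'$ if both $x\prec x'$ and $x'\prec x$. A rational number is \emph{small} if its numerator and denominator are $\prec1$ in absolute value. For example, $\lambda$ and $e$ are small.

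An inequality $v\leq\Lambda^{c_0}$ implies $v\leq(2\lambda)^c$ with $c$ depending only on $c_0$. We may therefore assume throughout this section that
\begin{equation}\label{large}
v>\Lambda^{c_0}\quad\text{for a sufficiently large absolute constant }c_0 .
\end{equation}
Thus $v^\alpha\prec1$ is a contradiction for any fixed $\alpha>0$, and the finitely many exceptions in Lemma \ref{lemList} do not arise. We also use the following consequence of the rational root theorem: if a polynomial of bounded degree with small coefficients has an integer root $\succ v^\alpha$, then it is the zero polynomial.

By Lemma \ref{lemPar},
\begin{equation}\label{size}
k\prec v^{1/2},\qquad b\asymp v^t/k^t\succ v^{t/2},
\end{equation}
and both
\[
K=k-t+1\qquad\text{and}\qquad y=\lambda(v-t+1)/K
\]
are positive integers. When $t=4$ and $\lambda$ is odd, parts (1) and (3) of Lemma \ref{lemFix} show that an involution $\omega\in G$ with at most two fixed points satisfies $b\,|\omega^G\cap G_B|/|\omega^G|\succ v^2/k^2$. By \eqref{size} this means
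\begin{equation}\label{inv}
|\omega^G\cap G_B|\succ|\omega^G|\,k^2/v^2 .
\end{equation}

We begin with the groups in which a few points have a large stabiliser. For Steiner designs, arguments of this kind appear in \cite{Kantor85,HuberAff}.

\begin{lemma}\label{lemFlat}
Cases {\rm(c)} and {\rm(d)} do not occur, and neither does case {\rm(b)} with $q\leq4$.
\end{lemma}

\begin{proof}
In each case $G$ acts on an affine or projective space containing $\mathcal{P}$. We shall find a flat $F\subseteq\mathcal{P}$ with at least $t$ points such that
\begin{enumerate}[(i)]
\item some $t$ points of $\mathcal{P}$ lie in no flat of the same dimension as $F$;
\item the pointwise stabiliser $A$ of $F$ has only orbits of length $\succ v$ on $\mathcal{P}\setminus F$.
\end{enumerate}
Given such a flat, take a $t$-subset $T$ of $F$. The union of the blocks through $T$ is $A$-invariant and has at most $\lambda k\prec v^{1/2}$ points, so it lies in $F$. By block-transitivity every block lies in an image of $F$, contrary to (i).

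In case (c), let $F$ be a line if $q\geq4$ and a plane if $q\leq3$. By \eqref{large}, $F$ is a proper subspace, so (i) holds. The group $A$ is transitive on $\mathcal{P}\setminus F$.

In case (b) with $q\leq4$, the dimension $n$ is large, so $G$ contains $\SL(n,q)$ or $\Sp(n,q)$. Let $F$ be a linear subspace of dimension $t-2$. It has at least $2^{t-2}\geq t$ points, and (i) holds. In the linear case $A$ is transitive on $\mathcal{P}\setminus F$. In the symplectic case, Witt's theorem \cite{Taylor} shows that vectors outside $F$ which induce the same linear form on $F$ lie in one $A$-orbit. So each orbit on $\mathcal{P}\setminus F$ has at least $q^{n-3}-q^3$ points.

In case (d), fix a form $Q\in\mathcal{P}$ on $V=\GF(2)^{2n}$. The forms in $\mathcal{P}$ are $Q+(a,\cdot)^2$ with $Q(a)=0$. This identifies $\mathcal{P}$ with the set of singular vectors, in such a way that $G$ acts affinely on $V$ and the stabiliser of $0$ is $O(Q)$. Let $F$ be a totally singular subspace of dimension $t-2$. Then (i) holds, because $\mathcal{P}$ is too large to lie in a flat of this dimension. Write $V=(F\oplus F')\perp V_0$ with $F'$ totally singular. Let $x\in\mathcal{P}\setminus F$ have component $x'$ in $F'$. By Witt's theorem, $x^A$ contains $x'+u$ for every non-zero singular $u\in V_0$. Hence $|x^A|\geq2^{2n-8}\geq v/256$.
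\end{proof}

\begin{lemma}\label{lemAff}
If $G$ is as in {\rm(a)}, or as in {\rm(b)} with $q\geq5$, then $t=4$ and Theorem {\rm\ref{th4}(2)} holds.
\end{lemma}

\begin{proof}
Let $T$ consist of $t$ collinear points. The group $G$ is transitive on the $v(v-1)/q(q-1)$ affine lines, and the stabiliser of a line induces a subgroup of $\AGaL(1,q)$ on it. So $|T^G|$ divides $ev(v-1)$, and by Lemma \ref{lemOrb}, $b$ divides $\lambda ev(v-1)$. Comparison with \eqref{size} gives $t=4$ and $b=Ev(v-1)$ with $E$ small. Write $E=a/d$ in lowest terms.

Now $\lambda(v-2)(v-3)=Ek^{(4)}$, so $K\asymp y\asymp v^{1/2}$. Since $\lambda(v-3)=yK$, we obtain
\[
y(yK+\lambda)=\lambda E(K^3+6K^2+11K+6).
\]
Multiplying by $d$ shows that $K$ divides $\lambda(dy-6a)$. Hence $y=6E+zK$ with $z$ small. It follows that the polynomial
\[
(6E+z\zeta)\bigl((6E+z\zeta)\zeta+\lambda\bigr)-\lambda E(\zeta^3+6\zeta^2+11\zeta+6)
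\]
has small coefficients and the root $\zeta=K$, so it is zero. The coefficients of $\zeta^2$ and $\zeta^3$ give $z=\lambda/2$ and $E=\lambda/4$. Thus $y=\lambda k/2$ and $v-3=k(k-3)/2$, that is,
\[
8v=(2k-3)^2+15 .
\]

Write $v=p^m$. Lemma \ref{lemST}, applied to $(x^2+15)/8$, and \eqref{large} give $m\leq2$. If $m=2$, reduction modulo $3$ forces $p=3$, but $57$ is not a square. So $v$ is prime and $G\leq\AGL(1,v)$. Then $b=\lambda v(v-1)/4$ divides $v(v-1)$, so $\lambda$ divides $4$. If $\lambda=1$, Lemma \ref{lemPar} gives $k/2\geq k-2$, contrary to $k>4$.
\end{proof}

Next we consider the groups of Lie rank one.

\begin{lemma}\label{lemE}
In case {\rm(e)} we have $X=\Ree(q)$, $t=4$, and $\lambda$ is even.
\end{lemma}

\begin{proof}
There are $\prec q^{4+t}$ collinear $t$-subsets, and $b\succ q^{3t/2}$. By Lemma \ref{lemOrb}, each block contains $\prec q^2$ of them. Therefore
\begin{equation}\label{line}
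|B'\cap L|\prec q^{1/2}\quad\text{for every block $B'$ and every line $L$.}
\end{equation}

Let $X=\PSU(3,q)$. Choose $B$ through $t$ points of a line $L$. By Lemmas \ref{lemUn}(1) and \ref{lemFix}(2), $G_B$ contains a group of $\succ q$ homologies with axis $L$. Some block contains three non-collinear points, so no block lies in a line, and there is a point $x\in B\setminus L$. Its orbit under this group consists of $\succ q$ collinear points of $B$, contrary to \eqref{line}.

Let $X=\Ree(q)$. Since $b\leq|G|\prec q^7$, \eqref{size} gives $t=4$. Suppose that $\lambda$ is odd, and let $P$ be a Sylow $2$-subgroup of $G$. The group $G_B$ contains at most $|G_B|$ conjugates of $P$, so Lemma \ref{lemFix}(1) gives $|\Fix(P)|\leq|N_G(P)|\prec1$. On the other hand, some line is a union of $(q+1)/4$ orbits of $P$ of length $4$, and by Lemma \ref{lemFix}(2) each of them lies in a block fixed by $P$. One of these blocks thus meets the line in $\succ q$ points, contrary to \eqref{line}.
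\end{proof}

For $t=5$ we use the notation
\[
\Phi(\zeta)=(\zeta+1)(\zeta+2)(\zeta+3)(\zeta+4)=\zeta^4+10\zeta^3+35\zeta^2+50\zeta+24,
\]
so that $k^{(5)}=K\Phi(K)$.

\begin{lemma}\label{lemF}
In case {\rm(f)} we have $t=4$, and $\lambda$ is even.
\end{lemma}

\begin{proof}
Suppose first that $t=5$. By \eqref{size}, $|G_B|=|G|/b\prec1$. Hence $b=(a/d)\,v(v-1)(q-1)$ with small positive integers $a$ and $d$, and Lemma \ref{lemPar} gives
\begin{equation}\label{sz}
\lambda d(q+1)(q^2-2)(q^2-3)=aK\Phi(K).
\end{equation}
In particular $K\asymp y\asymp q$. Substitute $\lambda(q^2-3)=yK$, cancel $K$, and multiply by $\lambda^2(q-1)$. The result is
\[
dy(yK+2\lambda)(yK+\lambda)=\lambda^2a(q-1)\Phi(K).
\]
So $z=\bigl(2\lambda^2dy-24\lambda^2a(q-1)\bigr)/K$ is an integer, and it is small. By the definition of $z$ and by \eqref{sz}, the pair $(q,K)$ is a common zero of
\begin{align*}
f_1(\xi,\zeta)&=z\zeta^2+24\lambda^2a(\xi-1)\zeta-2\lambda^3d(\xi^2-3),\\
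f_2(\xi,\zeta)&=a\zeta\Phi(\zeta)-\lambda d(\xi+1)(\xi^2-2)(\xi^2-3).
\end{align*}

Suppose that $f_1$ and $f_2$ have a non-constant common factor $g\in\mathbb{Q}[\xi,\zeta]$. The leading form of $g$ divides $a\zeta^5-\lambda d\xi^5$, so $g(\xi,0)$ has the same degree as $g$. As $g(\xi,0)$ divides $\xi^2-3$, this degree is $2$. But over $\mathbb{Q}$ the form $a\zeta^5-\lambda d\xi^5$ is either irreducible or the product of a linear form and an irreducible quartic, so it has no quadratic factor. Hence $f_1$ and $f_2$ are coprime. Their resultant with respect to $\xi$ is then a non-zero polynomial with small coefficients and the root $K\asymp q$, a contradiction.

Now suppose that $t=4$ and $\lambda$ is odd. Let $H=G_B\cap X$, and let $i$ be the number of involutions in $H$. By \eqref{inv} and \eqref{size},
\[
k^2/q\prec i\leq|H|\leq|G|/b\prec k^4/q^3,\qquad k\prec q .
\]
Hence $k\asymp i\asymp|H|\asymp q$. A four-group in $X$ has an orbit of length $4$, so it fixes a block by Lemma \ref{lemFix}(2). Thus $H$ contains a four-group. If $H\cong\Sz(q_0)$, then $q_0^3\asymp q\asymp q_0^5$, which is impossible. So by Lemma \ref{lemSz}, $H$ fixes a point and has a normal Sylow $2$-subgroup, of order $m\asymp q$, which is semiregular on the other points.

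It follows that $m$ divides $k-\delta$ for some $\delta\in\{0,1\}$. Both $m$ and $q$ are powers of $2$, so $m/q$ is small. Therefore $k-\delta=aq/d$ with small positive integers $a$ and $d$, and $aq\equiv(3-\delta)d\pmod K$. Since $K$ divides $\lambda(q^2-2)$, it divides $\lambda\bigl((3-\delta)^2d^2-2a^2\bigr)$. This integer is small and non-zero, while $K\asymp q$, a contradiction.
\end{proof}

It remains to treat case (g). Here we put $H=G_B\cap X$, so that $|H|\asymp|G_B|$.

\begin{lemma}\label{lemG4}
In case {\rm(g)}, if $t=4$ then $\lambda$ is even.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is odd, and let $i$ be the number of involutions in $H$. By \eqref{inv} and \eqref{size},
\[
k^2\prec i\leq|H|\prec k^4/q\prec k^2 .
\]
In particular $q\prec k^4$, so it suffices to show that $k\prec1$.

By Lemma \ref{lemL2}(1), each cyclic subgroup and each $p$-subgroup of $H$ has a regular orbit in $B$, and so has order at most $k$. If $H$ is not $\PSL(2,q_0)$ or $\PGL(2,q_0)$, then Lemma \ref{lemL2}(3) gives $i\leq\max(k+1,15)$, and hence $k\prec1$. Otherwise $k^2\prec i\leq q_0^2$ and $q_0^3\prec|H|\prec k^2$, so again $k\prec1$.
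\end{proof}

\begin{lemma}\label{lemG5}
In case {\rm(g)} we have $t\neq5$.
\end{lemma}

\begin{proof}
Suppose that $t=5$. The number $\varepsilon=|G|/(q^3-q)$ is small, and Lemma \ref{lemPar} gives
\begin{equation}\label{l2}
\lambda|G_B|(q-2)(q-3)=\varepsilon k^{(5)},\qquad \lambda(q-3)=yK .
\end{equation}

\emph{Case 1: $|H|\leq24$.} Then $\varepsilon/|G_B|=a/d$ with small positive integers $a$ and $d$. By \eqref{l2}, $K\asymp q^{2/5}$, $y\asymp K^{3/2}$ and
\[
dy(yK+\lambda)=\lambda a\Phi(K).
\]
Reduction modulo $K$ shows that $z=\lambda(dy-24a)/K$ is an integer, and $|z|\prec K^{1/2}$. Subtracting $24\lambda a$ from both sides and dividing by $K$, we get
\[
dy^2+z=\lambda a(K^3+10K^2+35K+50).
\]
Multiply by $\lambda^2d$ and use $\lambda dy\equiv24\lambda a\pmod K$. This shows that $K$ divides
\[
576\lambda^2a^2+\lambda^2dz-50\lambda^3ad .
\]
This integer is $\prec K^{1/2}$ in absolute value, so it is zero. Hence $z$ is small, and $y\prec K$. This contradicts $y\asymp K^{3/2}$.

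\emph{Case 2: $|H|>24$.} By Lemma \ref{lemL2}(3), $H$ has a subgroup $A$ of order at least $5$ which is cyclic or a $p$-group. Indeed, otherwise $|H|$ would divide $8\cdot3$. Let $C\geq A$ be as in Lemma \ref{lemL2}(1), and put $m=|C\cap G_B|$. Lemma \ref{lemFix}(4) gives
\[
m\geq\frac{|C|(k-2)}{\lambda v}\succ k .
\]
By \eqref{l2} and \eqref{size}, $m\leq|G_B|\asymp k^5/q^2\prec k$. Therefore
\[
m\asymp|G_B|\asymp k\asymp q^{1/2}.
\]

Let $\delta\in\{0,1,2\}$ be the number of fixed points of $C$ in $B$. Then $k-\delta=jm$ and $|G_B|=hm$ with small positive integers $j$ and $h$. Since $m$ divides $|C|$, we also have $q=\eta+mu$, where $\eta\in\{0,1,-1\}$ and $u$ is an integer with $u\asymp k$. Now
\[
j(q-3)=(k-\delta)u+j(\eta-3)\equiv(4-\delta)u+j(\eta-3)\pmod K .
\]
As $K$ divides $\lambda(q-3)$, it follows that $\lambda\bigl((4-\delta)u+j(\eta-3)\bigr)=wK$ for a small integer $w$. Solving for $u$, we find that $q=g(k)$, where
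\[
g(\zeta)=\eta+\frac{\zeta-\delta}{j(4-\delta)}\Bigl(\frac{w(\zeta-4)}{\lambda}+j(3-\eta)\Bigr).
\]
This polynomial has small coefficients, and $g(\delta)=\eta$, $g(4)=3$. By \eqref{l2}, the equation
\[
\frac{\lambda h}{j\varepsilon}\bigl(g(\zeta)-2\bigr)\bigl(g(\zeta)-3\bigr)=\prod_{\substack{0\leq r\leq4\\ r\neq\delta}}(\zeta-r)
\]
holds at $\zeta=k$. Its coefficients are small, so it holds identically.

Thus $g$ is quadratic, and the zeros of $g-2$ and $g-3$ split $\{0,1,2,3,4\}\setminus\{\delta\}$ into two pairs with equal sums. This excludes $\delta=1$. The other two values, together with $g(4)=3$, determine $g$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline
$\delta$ & zeros of $g-3$ & zeros of $g-2$ & $g(\zeta)$ & $g(\delta)$\\
\hline
$0$ & $1,4$ & $2,3$ & $3+(\zeta-1)(\zeta-4)/2$ & $5$\\
$2$ & $0,4$ & $1,3$ & $3+\zeta(\zeta-4)/3$ & $5/3$\\
\hline
\end{tabular}
\end{center}
In neither row does $g(\delta)$ equal $\eta\in\{0,1,-1\}$. This is the final contradiction.
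\end{proof}

Lemmas \ref{lemFlat}--\ref{lemG5} cover every case of Lemma \ref{lemList}. Under assumption \eqref{large} they leave no possibility with $t=5$, which proves Theorem \ref{th5}. With $t=4$ they leave only even $\lambda$ and the groups in (1) and (2) of Theorem \ref{th4}, which proves that theorem.

\end{document}
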